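\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\CAT}{CAT}

\numberwithin{equation}{section}

\begin{document}

\title[Quasi-M\"obius rigidity on fractal spheres]{A short proof of rigidity for quasi-M\"obius actions on fractal spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K. Kinneberg \cite{Kin15} proved that an Ahlfors regular metric sphere with an expanding, strongly quasi-M\"obius group action and a suitable lower bound on discrete lengths is bi-Lipschitz equivalent to a snowflake of the round sphere. In dimensions at least two, the equivalence can be chosen to make the action M\"obius. We give a short proof of the full theorem. The Bonk--Kleiner rigidity theorem, on which the original proof depends, is replaced by a one-page argument with the Brouwer degree. Tukia's theorem is needed only for the conjugacy, and only in its classical form.
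\end{abstract}


\maketitle

\section{Introduction}\label{intro}

By Mostow's theorem \cite{Most73}, a closed hyperbolic manifold of dimension at least three is determined by its fundamental group. The proof takes place on the sphere at infinity, where the group magnifies infinitesimal information about a boundary map until it becomes global. The same principle can be used to recognize the round sphere among more general boundaries.

\subsection{From manifolds to metric spaces}

U. Hamenst\"adt \cite{Ham90} characterized negatively curved locally symmetric metrics as the minimizers of entropy under an upper curvature bound, and M. Bourdon \cite{Bour96} extended her result to actions on $\CAT(-1)$-spaces. In that setting, entropy is the Hausdorff dimension of the limit set. M. Bonk and B. Kleiner then found a statement that refers to the boundary alone.

\begin{theorem}[Bonk--Kleiner \cite{BK02}]\label{BK}
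If a compact metric space has topological dimension $n\geq 1$ and is Ahlfors $n$-regular, then every uniformly quasi-M\"obius action on it that is cocompact on triples is quasisymmetrically conjugate to a M\"obius action on $\Sp^n$.
\end{theorem}

\subsection{Fractal spheres}

If the $\CAT(-1)$ condition is relaxed to the asymptotic curvature bound of Bonk and Foertsch \cite{BF06}, then visual metrics are guaranteed only for parameters $\e<1$. In the case of minimal entropy they have dimension $n/\e$, so Theorem \ref{BK} does not apply. K. Kinneberg overcame this with the following result, from which he derived a coarse entropy rigidity theorem \cite[Theorem 1.8]{Kin15}. The terms are defined in Section \ref{definitions}.

\begin{theorem}[Kinneberg {\cite[Theorem 1.5]{Kin15}}]\label{mainthm}
Let $n\in\N$ and $0<\e\leq 1$. Let $(Z,d)$ be an Ahlfors $n/\e$-regular metric space homeomorphic to $\Sp^n$, with a strongly quasi-M\"obius action $\Gamma\acts Z$ that is cocompact on triples. Suppose there is $c>0$ such that, for all $\delta>0$ and $x,y\in Z$, the length $l$ of any $\delta$-path from $x$ to $y$ satisfies
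\begin{equation}\label{length}
l\geq c\left(\frac{d(x,y)}{\delta}\right)^{1/\e}.
\end{equation}
Then $Z$ carries a metric $d_{new}$ with $C^{-1}d^{1/\e}\leq d_{new}\leq Cd^{1/\e}$ for some $C\geq1$, and there is a bi-Lipschitz homeomorphism $(Z,d_{new})\to\Sp^n$. For $n\geq2$, the homeomorphism can be chosen to conjugate $\Gamma\acts Z$ to an action by M\"obius transformations.
\end{theorem}

The proof in \cite{Kin15} constructs $d_{new}$ from a combinatorial length-volume inequality for open covers and a recursive construction of chains of balls. It then applies quantitative forms of Theorem \ref{BK} and of a theorem of Tukia, obtained by tracking distortion functions through the proofs of those theorems. Theorem \ref{BK} in turn rests on weak tangents, a blow-up theorem of David and Semmes, and a structure theorem for maps of bounded multiplicity. Weak tangents and maps of bounded multiplicity also underlie recent work of R. Sardar \cite{Sar26} on a related problem.

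\subsection{A shorter route}

We prove Theorem \ref{mainthm} without Theorem \ref{BK} or the three tools just listed. The plan is to prove bi-Lipschitz estimates only on \emph{some set of positive measure}. The group makes such a set as dense as we like while distorting cross-ratios by a bounded factor, so the estimates spread to the whole space.

The construction uses one map, which records the distances to $n$ adjacent faces of a topological cube. Comparing volumes under this map produces $d_{new}$, with a single absorption inequality in place of the recursion. When the distances are measured in $d_{new}$, we choose over almost every point of a box a preimage of non-zero local degree. This choice turns out to be Lipschitz on a set of positive measure, and spreading gives a bi-Lipschitz homeomorphism onto $\Sp^n$. Spreading a second time shows that any quasiconformal conjugacy to a M\"obius action is already bi-Lipschitz. Thus Tukia's theorem can be used as published. All other results that we quote are textbook facts.

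Several ideas are borrowed. De-snowflaking by chain distances and a length-volume estimate in a well-placed cube is Kinneberg's idea \cite[Section 4]{Kin15}. The distance map goes back to Besicovitch \cite{Bes52} and Derrick \cite{Der69}; see \cite{Kin16} for metric versions of their inequality. The existence of bi-Lipschitz pieces (Proposition \ref{piece}) is known. G. C. David and E. Le Donne \cite{DLD20} deduce it in greater generality from a deep theorem of Bate \cite{Bate20}, and \cite{Dav16} has a quantitative version for linearly locally contractible manifolds. Our direct proof adapts the control of preimages of balls from \cite[Chapter 12]{DS97}, and the use of stable points and connected preimages from \cite[Sections 3 and 4]{BK02}. The saving comes from applying these ideas at one value at a time, with no blow-up. Limits of maps on increasingly dense sets appear in \cite[Lemma 2.1]{BK02}, and magnification at a generic point is familiar from \cite{Most73, Tuk86}.

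Section \ref{definitions} fixes terminology. Section \ref{sqm} treats the group action, Section \ref{desnowflake} constructs $d_{new}$, and Section \ref{pieces} finds the bi-Lipschitz piece. The proof of Theorem \ref{mainthm} is completed in Section \ref{final}.

\section{Definitions and Notation}\label{definitions}

Balls $B(x,r)$ are open. A set is \emph{$\theta$-separated} if its distinct points are at distance at least $\theta$, and \emph{$\theta$-dense} if every point of the space is within distance $\theta$ of it. A \emph{$\delta$-path of length $l$} from $x$ to $y$ is a sequence $x=z_0,\ldots,z_l=y$ with $d(z_{i-1},z_i)\leq\delta$ for each $i$. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ that is independent of the points and scales under discussion, and $a\approx b$ if $a\lesssim b\lesssim a$.

The \emph{cross-ratio} of four distinct points is
$$[x_1,x_2,x_3,x_4]=\frac{d(x_1,x_3)\,d(x_2,x_4)}{d(x_1,x_4)\,d(x_2,x_3)}.$$
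An injective map is \emph{$K$-strongly quasi-M\"obius} if it multiplies each cross-ratio by at most $K$. Interchanging $x_1$ and $x_2$ shows that the factor is then also at least $1/K$. Bi-Lipschitz embeddings are strongly quasi-M\"obius. An action $\Gamma\acts Z$ is \emph{strongly quasi-M\"obius} if its elements are $K$-strongly quasi-M\"obius homeomorphisms for a common $K$. It is \emph{cocompact on triples} if, for some $\tau_0>0$, every triple of distinct points has a $\tau_0$-separated image under $\Gamma$.

The sphere $\Sp^n$ has the chordal metric. Its M\"obius transformations, which may reverse orientation, preserve cross-ratios and act transitively on ordered triples of distinct points.

A compact metric space $Z$ is \emph{Ahlfors $\alpha$-regular} if it carries a Borel measure $\mu$ with $\mu(B(x,r))\approx r^\alpha$ for $0<r\leq\diam Z$. The upper bound then holds for all $r>0$, and $\mu$ is comparable to $\alpha$-dimensional Hausdorff measure. In particular, when $\alpha=n$, Lipschitz maps into $\R^n$ or $\Sp^n$ send $\mu$-null sets to null sets.

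We use two differentiation theorems. In an Ahlfors regular space, almost every point $p$ of a Borel set $A$ is a \emph{density point}, meaning that $\mu(B(p,r)\setminus A)/\mu(B(p,r))\to0$ as $r\to0$ \cite[Theorem 1.8]{Hei01}. For a finite Borel measure $\nu$ on $\R^n$,
\begin{equation}\label{maximal}
\sup_{r>0}\, r^{-n}\nu(B(y,r))<\infty
\end{equation}
at Lebesgue almost every $y$ \cite[Theorem 2.12]{Mat95}.

From topology we use invariance of domain and the Brouwer degree \cite[Chapter 1]{Dei85}. The degree $\deg(f,U,y)$ is defined when $U\subset\R^n$ is bounded and open, $f\colon\overline U\to\R^n$ is continuous, and $y\notin f(\partial U)$. It is locally constant in $y$, it vanishes unless $y\in f(U)$, and it is invariant under homotopies that keep the image of $\partial U$ away from $y$. If $f^{-1}(y)$ is finite, the degree is the sum of the \emph{local degrees} at the points $x\in f^{-1}(y)$. The local degree at $x$ is $\deg(f,V,y)$ for any open $V\subset U$ that contains $x$ and has no other point of $f^{-1}(y)$ in its closure.

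\section{Strongly Quasi-M\"obius Maps and Actions}\label{sqm}

The behavior of a strongly quasi-M\"obius map on one triple determines, up to a constant, its effect on all distances. The expression that appears is the one used to compactify metric spaces in \cite[Section 2]{BK02}.

\begin{lemma}\label{three}
Let $h\colon X\to Y$ be $K$-strongly quasi-M\"obius, with $Y$ bounded, and let $r,\tau>0$. Suppose that $a_1,a_2,a_3\in X$ satisfy $\tau r\leq d(a_i,a_j)\leq r$ and $d(ha_i,ha_j)\geq\tau$ for $i\neq j$. Then
$$d(hx,hy)\approx\frac{r\,d(x,y)}{(r+d(x,a_1))(r+d(y,a_1))}\qquad\text{for all }x,y\in X,$$
with constants depending only on $K$, $\tau$, and $\diam Y$. In particular, if $r=1$ and $\diam X\leq1$, then $h$ is bi-Lipschitz with a constant depending only on these data.
\end{lemma}

\begin{proof}
Denote images under $h$ by primes. For $i\neq j$, the bounds on the distortion of $[x,a_j,y,a_i]$ give
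$$d(x',y')\,d(a_i',a_j')\,d(x,a_i)\,d(y,a_j)\approx d(x,y)\,d(a_i,a_j)\,d(x',a_i')\,d(y',a_j').$$
If two of the four points coincide, the two sides are equal. Since $d(a_i,a_j)\approx r$ and $d(a_i',a_j')\approx1$, summation yields
$$d(x',y')\sum_{i\neq j}d(x,a_i)\,d(y,a_j)\approx r\,d(x,y)\sum_{i\neq j}d(x',a_i')\,d(y',a_j').$$
Every index has $d(x,a_i)\leq r+d(x,a_1)$. At least two indices have $d(x,a_i)\geq\tau r/2$, and for these $r+d(x,a_1)\leq 2r+d(x,a_i)\lesssim d(x,a_i)$. The same holds for $y$, and we can choose such indices for $x$ and $y$ to be different. So the left sum is comparable to $(r+d(x,a_1))(r+d(y,a_1))$. By the same reasoning, the right sum is comparable to $1$.
\end{proof}

For the rest of this section, let $Z$ be compact and connected with $\diam Z=1$, and let $\Gamma\acts Z$ be strongly quasi-M\"obius and cocompact on triples. Given $p\in Z$ and $0<r\leq1$, connectedness provides points $a_2$ and $a_3$ at distances $r/4$ and $r/2$ from $a_1=p$. Choose $g=g_{p,r}\in\Gamma$ that makes this triple $\tau_0$-separated. Lemma \ref{three} gives
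\begin{equation}\label{zoom}
d(gx,gy)\approx\frac{r\,d(x,y)}{(r+d(x,p))(r+d(y,p))}\qquad\text{for all }x,y\in Z,
\end{equation}
uniformly in $p$ and $r$. This formula takes the place of the conformal elevator in \cite[Section 3]{Kin15}.

\begin{lemma}\label{spread}
Suppose also that $Z$ is Ahlfors $\alpha$-regular. If $A\subset Z$ is compact and $\mu(A)>0$, then there are $g_k\in\Gamma$ such that $g_kA$ is $1/k$-dense in $Z$.
\end{lemma}

\begin{proof}
Fix a density point $p\in A$ and another point $b\in A$, and let $0<\theta<1$. For $x\neq p$, the ball $B(x,\theta d(x,p))$ carries a proportion $\gtrsim\theta^\alpha$ of the measure of $B(p,2d(x,p))$, so it meets $A$ when $x$ is close to $p$. Hence there is $0<t\leq 1$ such that, whenever $d(x,p)\leq t$, some $a\in A$ has $d(x,a)\leq\theta d(x,p)$.

Let $g=g_{p,r}$ with $r=\theta t\,d(b,p)$. If $d(x,p)\leq t$, then \eqref{zoom} gives $d(gx,ga)\lesssim\theta$. If $d(x,p)>t$, it gives $d(gx,gb)\lesssim r/(t\,d(b,p))=\theta$. Thus $gA$ is $C\theta$-dense, with $C$ independent of $\theta$.
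\end{proof}

\section{De-snowflaking}\label{desnowflake}

In this section, $Z$ satisfies the hypotheses of Theorem \ref{mainthm}. We rescale so that $\diam Z=1$, and we put $s=1/\e\geq1$. Balls and distances refer to $d$ unless another metric is indicated.

\begin{prop}\label{metric}
There is a metric $d_{new}$ on $Z$ with $d_{new}\approx d^s$.
\end{prop}

\subsection{The approximating metrics}

For $0<\delta<1$, let
$$d_\delta(x,y)=\delta^{s-1}\inf\sum_{i=1}^l d(z_{i-1},z_i),$$
where the infimum runs over all $\delta$-paths from $x$ to $y$. Such paths exist because $Z$ is connected. The triangle inequality gives
\begin{equation}\label{small}
d_\delta(x,y)\geq\delta^{s-1}d(x,y),\quad\text{with equality if } d(x,y)\leq\delta.
\end{equation}
So $d_\delta$ is a metric that induces the topology of $Z$. We claim that, uniformly in $\delta$,
\begin{equation}\label{lower}
d_\delta(x,y)\gtrsim d(x,y)^s.
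\end{equation}
For $d(x,y)\leq\delta$ this follows from \eqref{small}. Otherwise, take a $\delta$-path from $x$ to $y$ and repeatedly delete a point $z_i$ with $d(z_{i-1},z_{i+1})\leq\delta$, as long as there is one. This does not increase the sum. The resulting $\delta$-path has length $l\geq2$, and any two consecutive steps add up to more than $\delta$. Its sum is therefore at least $\lfloor l/2\rfloor\delta\geq l\delta/3$, and \eqref{length} gives $d_\delta(x,y)\geq(c/3)\,d(x,y)^s$.

\subsection{The upper bound}

It is enough to prove the reverse inequality after moving the endpoints slightly.

\begin{lemma}\label{near}
There is a constant $C_0$, independent of $\delta$, such that if $r=d(x,y)\geq\delta$, then $d_\delta(u,v)\leq C_0r^s$ for some $u\in B(x,r/4)$ and $v\in B(y,r/4)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{metric}, assuming Lemma \ref{near}]
Fix $\delta$, and let $M$ be the maximum of the continuous function $d_\delta/d^s$ on the compact set of pairs with $d\geq\delta$. By \eqref{small}, we have $d_\delta\leq\delta^s+Md^s$ on all pairs. Apply Lemma \ref{near} to a pair $x,y$ at which the maximum is attained. Then
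\begin{align*}
Mr^s&\leq d_\delta(x,u)+d_\delta(u,v)+d_\delta(v,y)\\
&\leq 2\delta^s+2M(r/4)^s+C_0r^s\leq(2+M/2+C_0)\,r^s.
\end{align*}
Hence $M\leq2C_0+4$ for every $\delta$. Together with \eqref{lower}, this shows that
$$d_{new}=\limsup_{\delta\to0}d_\delta$$
is comparable to $d^s$. It inherits symmetry and the triangle inequality from the metrics $d_\delta$.
\end{proof}

\subsection{Topological cubes}

A \emph{cube} in a metric space is a subset $Q$ together with a homeomorphism onto $[0,1]^n$, which we use to identify the two. Its faces are $F_i=\{t_i=0\}$ and $G_i=\{t_i=1\}$, their union is $\partial Q$, and $Q^\circ=Q\setminus\partial Q$.

\begin{lemma}\label{degree}
Let $Q$ be a cube in any metric space $(X,\rho)$. Put $\ell_i=\dist_\rho(F_i,G_i)$ and $R=\prod_{i=1}^n(0,\ell_i)$, and define $f\colon X\to\R^n$ by
$$f(x)=\big(\dist_\rho(x,F_1),\ldots,\dist_\rho(x,F_n)\big).$$
Then $f(\partial Q)\cap R=\emptyset$, and $\deg(f,Q^\circ,y)=1$ for each $y\in R$. In particular, $R\subset f(Q)$.
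\end{lemma}

\begin{proof}
Join $f|_Q$ to the map $t\mapsto(\ell_1t_1,\ldots,\ell_nt_n)$ by the straight-line homotopy. Throughout the homotopy, the $i$th coordinate is $0$ on $F_i$ and at least $\ell_i$ on $G_i$. So the image of $\partial Q$ never meets $R$.
\end{proof}

The group supplies well-shaped cubes in $Z$ at every location and scale.

\begin{lemma}\label{cube}
For distinct $x,y\in Z$ and $r=d(x,y)$, there is a cube $Q\subset Z$ with
$$F_1\subset B(x,r/4),\qquad G_1\subset B(y,r/4),\qquad\diam Q\lesssim r,$$
and $\dist(F_i,G_i)\gtrsim r$ for every $i$.
\end{lemma}

\begin{proof}
Choose $w$ outside $B(x,1/4)\cup B(y,1/4)$. This is possible, since if these balls covered the connected space $Z$, they would intersect and all distances would be less than $1$. Let $g=g_{x,r}$. For $v\in\{x,y\}$ and $z\in Z$, formula \eqref{zoom} gives $d(gz,gv)\gtrsim d(z,v)/(2r+d(z,v))$. Hence there is $\eta>0$, independent of $x$ and $y$, such that
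\begin{equation}\label{eta}
d(z,v)\geq r/4\quad\text{implies}\quad d(gz,gv)\geq\eta.
\end{equation}
In particular, the triple $(gx,gy,gw)$ is $\eta$-separated.

For $\theta>0$, let $T_\theta$ be the set of $(p_1,p_2,p_3)\in Z^3$ for which some cube $Q'\subset Z$ has
$$F_1'\subset B(p_1,\eta),\quad G_1'\subset B(p_2,\eta),\quad\dist(p_3,Q')>\theta,\quad\min_i\dist(F_i',G_i')>\theta.$$
These sets are open, and they increase as $\theta$ decreases. Every triple of distinct points lies in one of them: identify $Z\setminus\{p_3\}$ with $\R^n$, and take a thin rectangular box whose axis is the segment from $p_1$ to $p_2$. By compactness, a single $T_\theta$ contains all $\eta$-separated triples.

With this $\theta$, take a cube $Q'$ for $(gx,gy,gw)$ and let $Q=g^{-1}Q'$. The inclusions for $F_1$ and $G_1$ follow from \eqref{eta}. By \eqref{zoom}, the map $g$ has Lipschitz constant $\lesssim1/r$, so $\dist(F_i,G_i)\gtrsim\theta r$. Finally, since $d(w,x)\geq1/4$, each $z\in Q$ satisfies
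$$\theta<d(gz,gw)\lesssim\frac{r}{r+d(z,x)},$$
so that $d(z,x)\lesssim r/\theta$.
\end{proof}

\subsection{Proof of Lemma \ref{near}}

Take the cube $Q$ from Lemma \ref{cube}, and apply Lemma \ref{degree} with $\rho=d_\delta$. By \eqref{lower}, we have $\ell_i\gtrsim r^s$ for every $i$.

Since $Z$ is Ahlfors $ns$-regular and $\delta\leq r$, a maximal $\delta$-separated subset of $Q$ has $\lesssim(r/\delta)^{ns}$ points. The balls of radius $\delta$ about these points cover $Q$. By \eqref{small}, $f$ maps each such ball into a Euclidean cube of side $2\delta^s$. As $R\subset f(Q)$, comparing volumes gives
$$\ell_1\,r^{(n-1)s}\lesssim\ell_1\cdots\ell_n\lesssim(r/\delta)^{ns}\,\delta^{ns}=r^{ns}.$$
Thus $\ell_1\lesssim r^s$, and we take $u\in F_1$ and $v\in G_1$ with $d_\delta(u,v)=\ell_1$. \qed

\section{A Bi-Lipschitz Piece}\label{pieces}

When the metric dimension is $n$, the map of Lemma \ref{degree} is bi-Lipschitz on a set of positive measure. No group action is needed for this.

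\begin{prop}\label{piece}
Let $(X,\rho)$ be a compact, Ahlfors $n$-regular metric space that contains a homeomorphic copy $Q$ of $[0,1]^n$. Then some compact set $A\subset X$ with $\mu(A)>0$ admits a bi-Lipschitz embedding into $\R^n$.
\end{prop}

\begin{proof}
Let $f$ and $R$ be as in Lemma \ref{degree}, and note that $f$ is $\sqrt n$-Lipschitz. Call $y\in R$ \emph{good} if \eqref{maximal} holds at $y$ for the push-forward measure $\nu=f_*\mu$. Almost every point of $R$ is good.

Fix a good point $y$, and let $0<r\leq\diam X$. If $P\subset f^{-1}(B(y,r))$ is $r$-separated, then the balls of radius $r/2$ about its points are disjoint, have measure $\gtrsim r^n$, and are mapped into $B(y,(1+\sqrt n)r)$. By \eqref{maximal}, the size of $P$ is at most an integer $N=N(y)$ that does not depend on $r$. It follows that $f^{-1}(y)$ has at most $N$ points, and that
\begin{equation}\label{component}
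\diam U\leq Nr\quad\text{for every connected set } U\subset f^{-1}(B(y,r)).
\end{equation}
Indeed, a connected set of larger diameter contains points at distances $0,r,\ldots,Nr$ from one of its points, and these $N+1$ points are $r$-separated.

The local degrees of $f|_Q$ at the points of $Q\cap f^{-1}(y)$ add up to $1$. Choose one of these points, $\sigma(y)\in Q^\circ$, at which the local degree is non-zero. Let $U$ be the component of $Q\cap f^{-1}(B(y,r))$ that contains $\sigma(y)$. For all small $r$, \eqref{component} shows that $\overline U$ avoids $\partial Q$ and the other points of $f^{-1}(y)$. Then $U$ is open in $Q^\circ$ and $\deg(f,U,y)\neq0$. Because $U$ is a component, $f(\partial U)$ misses $B(y,r)$. The degree is therefore non-zero throughout this ball, and
\begin{equation}\label{onto}
B(y,r)\subset f(U).
\end{equation}

Consequently, the following two statements hold for some large integer $k=k(y)$. For the second, use \eqref{component} and \eqref{onto} with $r=2|y-y'|$ when $y'\neq y$.
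\begin{enumerate}
\item[(i)] Distinct points of $f^{-1}(y)$ are more than $2/k$ apart.
\item[(ii)] If $|y-y'|\leq k^{-2}$, then some $x'\in f^{-1}(y')$ has $\rho(\sigma(y),x')\leq k|y-y'|$.
\end{enumerate}

We now let $y$ vary. Since $R$ and $X$ are totally bounded, the good points can be divided into countably many sets $E$ on which $k$ is constant, with $\diam E\leq k^{-2}$ and $\diam\sigma(E)\leq1/k$. Fix such an $E$ of positive outer measure; it need not be measurable. For $y,y'\in E$, the point $x'$ in (ii) lies within $1/k$ of $\sigma(y)$, and hence within $2/k$ of $\sigma(y')$. Statement (i) for $y'$ forces $x'=\sigma(y')$. Therefore
$$\rho(\sigma(y),\sigma(y'))\leq k|y-y'|\qquad\text{for all }y,y'\in E.$$
In other words, $\rho(x,x')\leq k|f(x)-f(x')|$ on $\sigma(E)$, and by continuity also on its closure $A$. So $f|_A$ is bi-Lipschitz. Since the Lipschitz image $f(A)$ contains $E$, we have $\mu(A)>0$.
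\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{final}

Give $Z$ the metric $d_{new}$ from Proposition \ref{metric}, rescaled to have diameter $1$. Since $d_{new}\approx d^{1/\e}$, the topology is unchanged, the measure $\mu$ is now Ahlfors $n$-regular, and the action is still strongly quasi-M\"obius and cocompact on triples. Sections \ref{sqm} and \ref{pieces} therefore apply to this metric.

\subsection{The bi-Lipschitz homeomorphism}

Proposition \ref{piece} and stereographic projection give a compact set $A\subset Z$ of positive measure and a bi-Lipschitz embedding $\phi\colon A\to\Sp^n$. By Lemma \ref{spread}, there are $g_k\in\Gamma$ for which $A_k=g_kA$ is $1/k$-dense. As $Z$ is connected and has diameter $1$, it contains a $1/2$-separated triple. So $A_k$ contains a $1/4$-separated triple once $k\geq8$. Choose M\"obius transformations $m_k$ so that the maps
$$\phi_k=m_k\circ\phi\circ g_k^{-1}\colon A_k\to\Sp^n$$
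send these triples to one fixed triple. The maps $\phi_k$ are strongly quasi-M\"obius with a common constant. By Lemma \ref{three}, they are $L$-bi-Lipschitz with $L$ independent of $k$.

For each $z$ in a countable dense subset of $Z$, choose $z_k\in A_k$ with $z_k\to z$. Along a diagonal subsequence, $\Phi(z)=\lim\phi_k(z_k)$ exists for all these $z$. The map $\Phi$ is $L$-bi-Lipschitz, so it extends to a bi-Lipschitz embedding $\Phi\colon Z\to\Sp^n$. Its image is compact, and it is open by invariance of domain. Hence $\Phi$ is onto. This proves all of Theorem \ref{mainthm} except the conjugacy.

\subsection{The conjugacy}

Now let $n\geq2$. A homeomorphism $h$ of $\Sp^n$ is \emph{$K$-quasiconformal} if, at every point $x$,
$$\limsup_{r\to0}\frac{\max_{|y-x|=r}|h(y)-h(x)|}{\min_{|z-x|=r}|h(z)-h(x)|}\leq K.$$
Such a map is differentiable, with invertible derivative, almost everywhere \cite[Sections 32 and 33]{Vai71}. A $K$-strongly quasi-M\"obius homeomorphism is $K$-quasiconformal, as one sees from the cross-ratio $[x,w,y,z]$ with $w\neq x$ fixed. Thus the following theorem applies to $\Phi\Gamma\Phi^{-1}$.

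\begin{theorem}[Tukia {\cite[Theorem G]{Tuk86}}]\label{Tukia}
Let $n\geq2$ and $K\geq1$. If $G$ is a group of $K$-quasiconformal homeomorphisms of $\Sp^n$ that is cocompact on triples, then $hGh^{-1}$ consists of M\"obius transformations for some quasiconformal homeomorphism $h$ of $\Sp^n$.
\end{theorem}

Take such an $h$ and put $\Psi=h\circ\Phi$, so that $\Psi g\Psi^{-1}$ is M\"obius for each $g\in\Gamma$. It remains to show that $\Psi$ is bi-Lipschitz.

For $j\in\N$, let $E_j$ be the closed set of $x\in\Sp^n$ such that
$$j^{-1}|x-y|\leq|h(x)-h(y)|\leq j|x-y|\qquad\text{for all }y\in\Sp^n.$$
If $h$ has an invertible derivative at $x$, then $x$ lies in some $E_j$: the derivative controls the points $y$ near $x$, and injectivity and compactness control the others. So some $E_j$ has positive measure. Then $D=\Phi^{-1}(E_j)$ is compact, $\mu(D)>0$, and $\Psi|_D$ is bi-Lipschitz.

For each $g\in\Gamma$, we have
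$$\Psi|_{gD}=(\Psi g\Psi^{-1})\circ\Psi|_D\circ g^{-1}|_{gD}.$$
Hence $\Psi|_{gD}$ is $K'$-strongly quasi-M\"obius, with $K'$ independent of $g$. By Lemma \ref{spread}, every four-tuple of distinct points in $Z$ is a limit of four-tuples that each lie in some $gD$. Since $\Psi$ is a homeomorphism, it is $K'$-strongly quasi-M\"obius on all of $Z$. Lemma \ref{three}, applied to any triple, now shows that $\Psi$ is bi-Lipschitz. This completes the proof. \qed

\end{document}
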